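\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wA}{\widetilde A}
\newcommand{\Ami}{A_{\min}}
\newcommand{\Ama}{A_{\max}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inj}{\operatorname{i}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Wl}{W_{\bar\lambda}}
\newcommand{\C}{\mathbb C}

\title{A short proof of the $M$-function theorem\\
for closed extensions of adjoint pairs of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Brown, Grubb and Wood
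that attaches a holomorphic $M$-function, a Kre\u{\i}n resolvent formula and
formulas for kernels and ranges to every closed extension of an adjoint pair.
All the assertions are obtained from one linear change of variables in the
graph of the extension, valid for every value of the spectral parameter. No
result from extension theory is assumed. The resolvent formula for closed
realisations of second-order elliptic operators is recovered as an application.
\end{abstract}

\section{Introduction}

The description of the extensions of an operator by means of an invertible
reference extension goes back to Kre\u{\i}n \cite{K47}, Vishik \cite{V52} and
Birman \cite{Bi56}. For an adjoint pair it was completed by Grubb \cite{G68},
who represented each closed extension $\wA$ by an operator $T:V\to W$ between
subspaces of the kernels of the two maximal operators. The effect of a spectral
parameter was studied in \cite{G74}, and a textbook account is given in
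\cite[Ch.~13]{G09}.

A second line of work uses boundary triplets and their Weyl functions, see
Derkach and Malamud \cite{DM91}. For adjoint pairs the triplets are due to
Vainerman \cite{Va80} and Lyantze and Storozh \cite{LS83}. In that framework,
Kre\u{\i}n formulas were proved by Malamud and Mogilevskii \cite{MM02} in terms
of linear relations, and $M$-functions for bounded boundary parameters were
studied by Brown, Marletta, Naboko and Wood \cite{BMNW08}. Behrndt \cite{B23}
has more recently treated quasi boundary triples for adjoint pairs.

The two lines were joined by Brown, Grubb and Wood \cite{BGW09}. Their main
abstract result, the theorem of \cite[Section~2.3]{BGW09}, provides an
$M$-function for an \emph{arbitrary} closed extension. Its proof has four
stages. The theory of \cite{G68}, including its results on kernels, ranges and
inverses, is applied to $\wA-\lambda$ and yields an operator $T^\lambda$. Next,
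$T^\lambda$ is compared with $T$ by a calculation adapted from \cite{G74}. The
$M$-function is then constructed by a separate existence and uniqueness
argument. Finally its inverse is computed, so that the formulas of the first
stage can be transferred to it. The later accounts \cite{G10,AGW14} follow the
same route.

Here we replace these stages by one substitution. If $R$ is the inverse of the
reference operator, then $T$ is characterised by
\[
\wA u=h\iff T(u-Rh)=\pr_Wh .
\]
Inserting $u=y+Rf$ and $h=\lambda y+f$, and writing $F=I-\lambda R$, one gets
\begin{equation}\label{intro}
(\wA-\lambda)(y+Rf)=Ff\iff (TF-\lambda\pr_W)y=\pr_Wf ,
\end{equation}
for every $\lambda\in\C$. When $\wA-\lambda$ is invertible, the left equation
can be solved for $y$, and this gives the $M$-function and the resolvent
formula. When $F$ is invertible, the left equation has an arbitrary right-hand
side, and this gives the kernel, the range and the connection with $T^\lambda$.
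The characterisation of $T$ is proved below in a few lines, so the argument
relies only on the resolvent identity and basic facts on adjoints, such as
$\wA^{**}=\wA$.

Several ingredients are known. Lemma~\ref{lemT} is the part of Grubb's theorem
\cite{G68} that we need, and the pairing in its proof is a form of her abstract
Green's formula. The operators $E^\lambda$, $F^\lambda$ and the identities
\eqref{prl} come from \cite{G74}. The vector \eqref{Sinv} occurs, up to sign, in
the construction in \cite{BGW09}. For two selfadjoint extensions, a resolvent
difference multiplied on both sides as in \eqref{sandwich} was used by Saakjan
\cite{Sa65}; see Gesztesy, Makarov and Tsekanovskii \cite{GMT98}. What we add is
the derivation of the whole theorem from \eqref{intro}.

\medskip\noindent
{\bf Plan of the paper.} In Section~\ref{sec2} we construct $T$, introduce the
spectral parameter, and then state and prove the theorem
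(Theorem~\ref{main}). Section~\ref{sec3}, which is not used in the proof, carries
the result over to elliptic boundary problems.

\section{Closed extensions and their $M$-functions}\label{sec2}

\subsection{The boundary operator of a closed extension}

Let $\Ami$ and $\Ami'$ be closed, densely defined operators in a Hilbert space
$H$, with
\[
\Ami\subset\Ama:=(\Ami')^*,\qquad \Ami'\subset\Ama':=\Ami^* .
\]
We fix two closed operators $A_\beta$ and $\wA$ between $\Ami$ and $\Ama$, and
assume that $0$ belongs to the resolvent set $\varrho(A_\beta)$. Nothing more is
assumed about $\wA$. The adjoints $A_\beta^*$ and $\wA^*$ lie between $\Ami'$ and
$\Ama'$. The actions of $\Ama$ and $\Ama'$ are written $A$ and $A'$.

For a closed subspace $U$ of $H$, $\inj_U:U\to H$ is the inclusion and
$\pr_U=\inj_U^*$ is the orthogonal projection onto $U$; we write
$f_U=\pr_Uf$. \emph{An equation such as $\wA u=h$ always includes the statement
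that $u$ is in the domain of the operator.}

Put $R=A_\beta^{-1}$ and $Z_\lambda=\ker(\Ama-\lambda)$, and let $Z=Z_0$,
$Z'=\ker\Ama'$. Since $AR=I$ and $A'R^*=I$, the operators
\[
\pr_\zeta=I-R\Ama,\qquad \pr_{\zeta'}=I-R^*\Ama'
\]
map $D(\Ama)$ into $Z$ and $D(\Ama')$ into $Z'$, respectively. Set
\[
V=\overline{\pr_\zeta D(\wA)}\subset Z,\qquad
W=\overline{\pr_{\zeta'}D(\wA^*)}\subset Z'.
\]

\begin{lemma}\label{lemT}
The formula $T\pr_\zeta u=(Au)_W$, $u\in D(\wA)$, defines a closed, densely
defined operator $T:V\to W$ with domain $\pr_\zeta D(\wA)$. For all $u,h\in H$,
\begin{equation}\label{graph}
\wA u=h\iff T(u-Rh)=h_W .
\end{equation}
\end{lemma}

\begin{proof}
As $\wA=\wA^{**}$, the equation $\wA u=h$ means that $(h,v)=(u,A'v)$ for all
$v\in D(\wA^*)$. Subtracting $(h,R^*A'v)=(Rh,A'v)$, and using
$\pr_{\zeta'}v\in W$, we can write this as
\[
(h_W,\pr_{\zeta'}v)=(u-Rh,A'v)\quad\text{for all }v\in D(\wA^*).
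\]
So for $z\in H$ and $w\in W$, let $Tz=w$ mean that
$(w,\pr_{\zeta'}v)=(z,A'v)$ for all $v\in D(\wA^*)$. Here $z$ determines $w$,
because the vectors $\pr_{\zeta'}v$ are dense in $W$, and the condition is
preserved under limits. Thus $T$ is a closed linear operator satisfying
\eqref{graph}.

For $u\in D(\wA)$, \eqref{graph} gives $T\pr_\zeta u=(Au)_W$. For $z\in D(T)$,
it gives $\wA u=Tz$ with $u=z+RTz$, whence $z=\pr_\zeta u$. Therefore
$D(T)=\pr_\zeta D(\wA)$.
\end{proof}

This is the operator $T$ associated with $\wA$ in \cite{G68,BGW09}.

\subsection{Introducing the spectral parameter}

For any $\lambda\in\C$, let
\begin{equation}\label{defS}
F^\lambda=I-\lambda R=(\Ama-\lambda)R,\qquad
S^\lambda=TF^\lambda-\lambda\pr_W ,
\end{equation}
where $D(S^\lambda)=\{y\in H\mid F^\lambda y\in D(T)\}$. If $y\in D(S^\lambda)$,
then $F^\lambda y\in Z$, so that $y=F^\lambda y+\lambda Ry$ is in $D(\Ama)$ with
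$Ay=\lambda y$. On $Z_\lambda$ one has $\pr_\zeta=F^\lambda$. Hence
\begin{equation}\label{Sbdry}
D(S^\lambda)=\{y\in Z_\lambda\mid \pr_\zeta y\in D(T)\},\qquad
S^\lambda y=T\pr_\zeta y-(Ay)_W .
\end{equation}

\begin{proposition}\label{key}
For all $\lambda\in\C$ and all $y,f\in H$,
\begin{equation}\label{equiv}
(\wA-\lambda)(y+Rf)=F^\lambda f\iff S^\lambda y=f_W .
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{graph} with $u=y+Rf$ and $h=\lambda y+f$, for which
$h-\lambda u=F^\lambda f$ and $u-Rh=F^\lambda y$.
\end{proof}

We also need the notation in which the theorem is formulated. Let
$\lambda\in\varrho(A_\beta)$, and put $R_\lambda=(A_\beta-\lambda)^{-1}$ and
$E^\lambda=I+\lambda R_\lambda$. By the resolvent identity,
\begin{equation}\label{EF}
E^\lambda=(F^\lambda)^{-1},\qquad RE^\lambda=E^\lambda R=R_\lambda .
\end{equation}
Let $\pr_\zeta^\lambda$, $\pr_{\zeta'}^{\bar\lambda}$ and
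$T^\lambda:V_\lambda\to\Wl$ be the objects of the preceding subsection, formed
for $\wA-\lambda$ with reference operator $A_\beta-\lambda$. Thus
$T^\lambda\pr^\lambda_\zeta u=((A-\lambda)u)_{\Wl}$ for $u\in D(\wA)$, and
\begin{equation}\label{prl}
\begin{aligned}
\pr_\zeta^\lambda&=I-R_\lambda(\Ama-\lambda)=E^\lambda\pr_\zeta,\\
\pr_{\zeta'}^{\bar\lambda}&=I-R_\lambda^*(\Ama'-\bar\lambda)
=(E^\lambda)^*\pr_{\zeta'},
\end{aligned}
\end{equation}
by \eqref{EF}. It follows that $D(T^\lambda)=E^\lambda D(T)=D(S^\lambda)$, and
that $E^\lambda$ and $(E^\lambda)^*$ restrict to homeomorphisms
\[
E_V^\lambda:V\to V_\lambda,\qquad E_W^{\prime\bar\lambda}:W\to\Wl .
\]
Their inverses are denoted $F_V^\lambda$ and $F_W^{\prime\bar\lambda}$. Taking
adjoints in $\inj_{\Wl}E_W^{\prime\bar\lambda}=(E^\lambda)^*\inj_W$ gives
\begin{equation}\label{J}
(E_W^{\prime\bar\lambda})^*\pr_{\Wl}=\pr_WE^\lambda .
\end{equation}
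Finally, set $G^\lambda_{V,W}=-\lambda\pr_WE^\lambda\inj_V$. Then \eqref{defS}
reads
\begin{equation}\label{SE}
S^\lambda E_V^\lambda=T+G^\lambda_{V,W}\quad\text{on }D(T).
\end{equation}

\subsection{The $M$-function}

We can now prove the theorem of \cite[Section~2.3]{BGW09}.

\begin{theorem}\label{main}
Let $\wA$ be any closed operator between $\Ami$ and $\Ama$, and let $T:V\to W$
be the associated operator.

{\rm (i)} For $\lambda\in\varrho(\wA)$, the formula
\begin{equation}\label{defM}
M_{\wA}(\lambda)=\pr_\zeta\bigl(I-(\wA-\lambda)^{-1}(\Ama-\lambda)\bigr)
A_\beta^{-1}\inj_W
\end{equation}
defines a bounded operator from $W$ to $V$, holomorphic in $\lambda$. For all
$y\in Z_\lambda$ with $\pr_\zeta y\in D(T)$,
\begin{equation}\label{Mbdry}
M_{\wA}(\lambda)\bigl((Ay)_W-T\pr_\zeta y\bigr)=\pr_\zeta y .
\end{equation}

{\rm (ii)} For $\lambda\in\varrho(A_\beta)$,
\begin{align}
\ker(\wA-\lambda)&=E_V^\lambda\ker(T+G^\lambda_{V,W}),\label{ker}\\
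\ran(\wA-\lambda)&=(F_W^{\prime\bar\lambda})^*\ran(T+G^\lambda_{V,W})
+(H\ominus\Wl),\label{ran}\\
T+G^\lambda_{V,W}&=(E_W^{\prime\bar\lambda})^*T^\lambda E_V^\lambda .\label{Tl}
\end{align}

{\rm (iii)} For $\lambda\in\varrho(\wA)\cap\varrho(A_\beta)$, the operators
$T+G^\lambda_{V,W}$ and $T^\lambda$ are bijective, and
\begin{gather}
-M_{\wA}(\lambda)=(T+G^\lambda_{V,W})^{-1}
=F_V^\lambda(T^\lambda)^{-1}(F_W^{\prime\bar\lambda})^*,\label{Minv}\\
(\wA-\lambda)^{-1}=(A_\beta-\lambda)^{-1}
-\inj_{V_\lambda}E_V^\lambda M_{\wA}(\lambda)
(E_W^{\prime\bar\lambda})^*\pr_{\Wl}.\label{krein}
\end{gather}
\end{theorem}

\begin{proof}
(i) For each $f\in H$, the left equation in \eqref{equiv} has exactly one
solution $y$, and hence so does the right one. That is,
$S^\lambda:D(S^\lambda)\to W$ is bijective, and
\begin{equation}\label{Sinv}
(S^\lambda)^{-1}f_W=(\wA-\lambda)^{-1}F^\lambda f-Rf .
\end{equation}
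Since $(\Ama-\lambda)R=F^\lambda$, formula \eqref{defM} therefore says that
\begin{equation}\label{MS}
M_{\wA}(\lambda)=-\pr_\zeta(S^\lambda)^{-1}=-F^\lambda(S^\lambda)^{-1}.
\end{equation}
In view of \eqref{Sbdry}, this operator maps $W$ into $D(T)\subset V$ and
satisfies \eqref{Mbdry}. By \eqref{Sinv} and \eqref{MS},
\begin{equation}\label{sandwich}
\inj_VM_{\wA}(\lambda)\pr_W=F^\lambda R-F^\lambda(\wA-\lambda)^{-1}F^\lambda,
\end{equation}
and the right-hand side is bounded and holomorphic in $\lambda\in\varrho(\wA)$.

(ii) Take $f=E^\lambda g$ in \eqref{equiv}. By \eqref{EF} and \eqref{J} we get,
for all $y,g\in H$,
\begin{equation}\label{equiv2}
(\wA-\lambda)(y+R_\lambda g)=g\iff
S^\lambda y=(E_W^{\prime\bar\lambda})^*g_{\Wl}.
\end{equation}
The case $g=0$ gives $\ker(\wA-\lambda)=\ker S^\lambda$. Letting $y$ vary, we see
that $g\in\ran(\wA-\lambda)$ precisely when
$g_{\Wl}\in(F_W^{\prime\bar\lambda})^*\ran S^\lambda$. For $u\in D(\wA)$, the left
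equation holds with $g=(A-\lambda)u$ and $y=\pr^\lambda_\zeta u$; here
$g_{\Wl}=T^\lambda y$, so $S^\lambda=(E_W^{\prime\bar\lambda})^*T^\lambda$. By
\eqref{SE}, these three statements are \eqref{ker}, \eqref{ran} and \eqref{Tl}.

(iii) Since $S^\lambda$ is bijective, \eqref{MS} gives
$-M_{\wA}(\lambda)=(S^\lambda E_V^\lambda)^{-1}$. With \eqref{SE} and
\eqref{Tl}, this shows the asserted bijectivity and \eqref{Minv}. Multiplying
\eqref{sandwich} on both sides by $E^\lambda$, we obtain
\[
E^\lambda\inj_VM_{\wA}(\lambda)\pr_WE^\lambda=R_\lambda-(\wA-\lambda)^{-1},
\]
which is \eqref{krein} because of \eqref{J}.
\end{proof}

\begin{remark}
Formula \eqref{sandwich} is a version of the Kre\u{\i}n formula that holds on all
of $\varrho(\wA)$, also at spectral points of $A_\beta$. Replacing $\wA$ and
$A_\beta$ by their adjoints interchanges $V$ and $W$, and turns the right-hand
side of \eqref{sandwich} into its adjoint (with $\bar\lambda$ in place of
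$\lambda$). Hence $M_{\wA^*}(\bar\lambda)=M_{\wA}(\lambda)^*$ for every
$\lambda\in\varrho(\wA)$.
\end{remark}

\begin{remark}
The proof does not use the converse part of Grubb's theorem, that every $T$
occurs, but this too follows from \eqref{graph}. Let $T_0:V_0\to W_0$ be closed
and densely defined, with closed subspaces $V_0\subset Z$ and $W_0\subset Z'$. The
pairs $\{u,h\}$ with $T_0(u-Rh)=h_{W_0}$ form a closed subspace of the graph of
$\Ama$. It contains the graph of $\Ami$, since $\ran\Ami\perp Z'$. It is thus
the graph of a closed extension; let $T:V\to W$ be the associated operator.
Taking $u=Rh$ in \eqref{graph} shows that $W^\perp=W_0^\perp$, and then taking
$u=z+Rh$ with $h\in W$ shows that $T=T_0$.
\end{remark}

\section{Application to elliptic boundary problems}\label{sec3}

We finish by deriving the concrete resolvent formula from Theorem~\ref{main}.
The passage to boundary spaces follows \cite{G68,BGW09}. The results of
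\cite{BGW09} on pseudodifferential properties, and its counterexamples, are
separate matters which we do not treat.

Let $\Omega\subset\mathbb R^n$ be bounded, open and smooth, with boundary
$\Sigma$, and write $H^s$ for $H^s(\Sigma)$. Let $A$ be a second-order strongly
elliptic operator with coefficients in $C^\infty(\overline\Omega)$ and formal
adjoint $A'$. In $H=L_2(\Omega)$, the minimal realisations of $A$ and $A'$, with
domain $H_0^2(\Omega)$, form an adjoint pair. Their Dirichlet realisations, with
domain $H^2(\Omega)\cap H_0^1(\Omega)$, are adjoints of each other. We assume that
the Dirichlet realisation $A_\gamma$ of $A$ is invertible, and take
$A_\beta=A_\gamma$. Let $\gamma_0u=u|_\Sigma$ and
$\nu_1u=s_0\,\partial_nu|_\Sigma$, where $\partial_n$ is the interior normal
derivative and $s_0$ is the coefficient of $-\partial_n^2$ in $A$ at $\Sigma$. We
use the following trace results from \cite{LM68} and \cite[Ch.~III]{G68}.
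\begin{itemize}
\item[(a)] $\gamma_0$ extends to maps from $D(\Ama)$ and $D(\Ama')$ to
$H^{-\frac12}$, and $\nu_1$ to a map from $D(\Ama)$ to $H^{-\frac32}$, all
continuous in the graph norms. The restrictions of $\gamma_0$ to $Z$ and $Z'$ are
homeomorphisms onto $H^{-\frac12}$. We call their inverses $K$ and $K'$, viewed
as maps into $H$.
\item[(b)] $(Au,w)=(\nu_1u,\gamma_0w)_{\frac12,-\frac12}$ for $u\in D(A_\gamma)$
and $w\in Z'$. Equivalently, $(K')^*=\nu_1R$.
\end{itemize}

For $\lambda\in\varrho(A_\gamma)$, the operators $K^\lambda=E^\lambda K$ and
$K^{\prime\bar\lambda}=(E^\lambda)^*K'$ solve the Dirichlet problems for
$A-\lambda$ and $A'-\bar\lambda$ with zero interior data, and
$P^\lambda=\nu_1K^\lambda$ is the Dirichlet-to-Neumann operator. By (b),
\begin{equation}\label{DN}
P^0-P^\lambda=-\lambda\nu_1RE^\lambda K=-\lambda(K')^*E^\lambda K .
\end{equation}

Given a closed realisation $\wA$, let $X=\gamma_0V$ and $Y=\gamma_0W$, with
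inclusions $\inj_X$ and $\inj_Y$ into $H^{-\frac12}$. Let $k:X\to V$ and
$k':Y\to W$ be the homeomorphisms induced by $K$ and $K'$. With $Y^*$ the
antidual of $Y$, put
\[
L=(k')^*Tk:X\to Y^*,\qquad D(L)=k^{-1}D(T),\qquad
M_L(\lambda)=k^{-1}M_{\wA}(\lambda)\bigl((k')^*\bigr)^{-1}.
\]

\begin{corollary}
$D(\wA)$ consists of the $u\in D(\Ama)$ satisfying
\[
L\gamma_0u=\inj_Y^*(\nu_1u-P^0\gamma_0u).
\]
The family $M_L(\lambda):Y^*\to X$ is bounded and holomorphic on $\varrho(\wA)$.
For $\lambda\in\varrho(A_\gamma)$, the operator
$L^\lambda=L+\inj_Y^*(P^0-P^\lambda)\inj_X$ satisfies
$\ker(\wA-\lambda)=K^\lambda\ker L^\lambda$. If moreover
$\lambda\in\varrho(\wA)$, then $M_L(\lambda)=-(L^\lambda)^{-1}$ and
\[
(\wA-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}
-K^\lambda\inj_XM_L(\lambda)\,\inj_Y^*(K^{\prime\bar\lambda})^* .
\]
\end{corollary}

\begin{proof}
We have $(k')^*\pr_W=\inj_Y^*(K')^*$. For $u\in D(\Ama)$, (a) gives
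$\pr_\zeta u=K\gamma_0u$, and (b) then gives
$(K')^*Au=\nu_1(u-K\gamma_0u)$. So the boundary condition is \eqref{graph} with
$h=Au$, composed with $(k')^*$. By \eqref{DN},
$L^\lambda=(k')^*(T+G^\lambda_{V,W})k$. The other statements follow by inserting
this and the definition of $M_L$ in Theorem~\ref{main}, using \eqref{J} in the
resolvent formula.
\end{proof}

\end{document}
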